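# A short proof of DeMarco's theorem on degenerating measures of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMarco described the limits of the measures of maximal entropy along degenerating sequences of rational maps. We deduce both parts of her theorem from one inequality, which follows from the continuity of the roots of a polynomial. We also give a short proof of her characterization of the indeterminacy locus, and we answer her question about the best constant in the theorem.

## 1. Statements and previous work

Fix $d\ge2$. Let $\overline{\mathrm{Rat}}_d=\mathbf P^{2d+1}$ be the space of nonzero pairs $f=(P:Q)$ of complex binary forms of degree $d$, up to scale. The coprime pairs form the dense open set $\mathrm{Rat}_d$ of rational maps of degree $d$. For $f\in\mathrm{Rat}_d$, let $\mu_f$ be the measure of maximal entropy. Convergence of measures always means weak convergence.

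For a nonzero form $R$, let $[R]$ be the sum of the Dirac masses at its zeros in $\mathbf P^1$, counted with multiplicity. Write
$$f=(Hp:Hq),\qquad H=\gcd(P,Q),\qquad \varphi=(p:q).$$
The map $\varphi$ is the *reduction* of $f$. The zeros of $H$ are the *holes* of $f$, and their multiplicities are the *depths*. For $f\notin\mathrm{Rat}_d$, DeMarco defines
$$
\mu_f=\sum_{n\ge0}\frac{(\varphi^n)^*[H]}{d^{\,n+1}}\quad\text{if $\varphi$ is nonconstant},\qquad
\mu_f=\frac{[H]}d\quad\text{if $\varphi$ is constant}. \tag{1}
$$
These are probability measures, because $\deg H=d-\deg\varphi$. Let $I(d)$ be the closed set of those $f$ whose reduction is a constant $c$ that is also a hole. Write $d_c$ for the depth of this hole.

The main theorem of [De] is the following.

**Theorem 1 (DeMarco).** *Suppose that $f_k\in\mathrm{Rat}_d$ converge in $\overline{\mathrm{Rat}}_d$ to $f\notin\mathrm{Rat}_d$.*

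*(a) If $f\notin I(d)$, then $\mu_{f_k}\to\mu_f$.*

*(b) If $f\in I(d)$ has constant value $c$, then every subsequential limit $\nu$ of $\mu_{f_k}$ satisfies $\nu(\{c\})\ge d_c/(d+d_c)$.*

Its companion concerns the rational map $\Phi_n:\overline{\mathrm{Rat}}_d\dashrightarrow\overline{\mathrm{Rat}}_{d^n}$ that extends $f\mapsto f^n$.

**Theorem 2 (DeMarco).** *For $g\in\overline{\mathrm{Rat}}_d$, the following are equivalent:*

1. *$g\in I(d)$;*
2. *$\Phi_n$ is undefined at $g$ for some $n\ge2$;*
3. *$\Phi_n$ is undefined at $g$ for all $n\ge2$;*
4. *$f\mapsto\mu_f$ is discontinuous at $g$.*

### Previous proofs

DeMarco's proof of Theorem 1 [De, §§2, 4] computes the iterates of a degenerate map and the asymptotics of their depths. It counts preimages near a hole by three separate arguments with proper maps, and for part (a) it applies the resulting estimate to every iterate.

DeMarco and Faber [DF, Theorem 2.4] showed that limit measures satisfy a pullback equation, after the target is rescaled to make the reduction nonconstant. Their proof uses the argument principle and a partition of unity.

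The shortest route to that equation known to me is due to Kiwi and Nie [KN, Lemma 2.6 and Proposition 2.9]. They count the roots of $P-aQ$ locally and then estimate integrals. This shows that pullback is continuous at $(f,\nu)$, provided that $\nu(\{c\})=0$ when $\varphi\equiv c$. That proviso fails for every limit measure in Theorem 1(b). Their Theorem A generalizes Theorem 1(a) by a much longer argument.

Limit measures have also been described by non-Archimedean methods [DF, Fa, FG, Ok].

### What is new

We replace continuity of pullback by a **one-sided inequality that needs no hypothesis on the limit**. The device is to give the zero polynomial no roots, which makes pullback lower semicontinuous everywhere. The inequality then takes a few lines to prove, and it yields both parts of Theorem 1.

The whole proof is Section 2. It uses no iterate map, local preimage count, rescaling or cutoff. Section 3 proves Theorem 2 by perturbing inside the boundary, which replaces the second-iterate expansions of [De, §5].

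Several ingredients come from the earlier proofs. The trapping disc and the comparison of total masses are from [De]. Passing to the limit in the pullback equation is from [DF], and the use of the forms $P-aQ$ appears in [KN]. For nonconstant $\varphi$, the conclusion of our lemma is already known from [DF, KN], and only its proof is shorter.

DeMarco showed that the bound in (b) is attained when $d_c=1$, and asked for the best bound when $d_c>1$ [De, §5]. Section 4, which is not needed for Theorems 1 and 2, gives the answer. To my knowledge it is new.

**Theorem 3.** *For given $d$ and $d_c$, the least possible value of $\nu(\{c\})$ in Theorem 1(b) is*
$$\frac{d_c}{d+d_c}\quad\text{if }d_c<d,\qquad\qquad \frac d{2d-1}\quad\text{if }d_c=d.$$

### Standard facts used

For $f\in\mathrm{Rat}_d$ we use the following classical facts [FLM, Ly, Ma1].

* **(A)** $f^*\mu_f=d\cdot\mu_f$. In particular, $\mu_f$ is $f$-invariant.
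* **(B)** $\mu_f$ is supported on the Julia set. Hence, by Montel's theorem, $\mu_f(D)=0$ if $D$ is an open round disc that some iterate of $f$ maps into itself.
* **(C)** $\mu_f$ is the only probability measure satisfying (A) that gives no mass to the exceptional points of $f$. There are at most two such points, and they are superattracting fixed points of $f^2$.

Fact (C) is not used for Theorem 1.

We also use the portmanteau theorem. If probability measures $m_k$ converge to $m$ on a compact metric space, and $u$ is bounded and lower semicontinuous, then $\langle m,u\rangle\le\liminf\langle m_k,u\rangle$. Here $\langle m,u\rangle$ denotes the integral of $u$ against $m$.

## 2. Proof of Theorem 1

**Set $[0]=0$.** For any $f=(P:Q)\in\overline{\mathrm{Rat}}_d$ and any probability measure $\nu$ on $\mathbf P^1$, define
$$T_f\nu=\frac1d\int_{\mathbf P^1}[a_1P-a_0Q]\;\nu(\mathrm da),\qquad a=(a_0:a_1).$$
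For $f\in\mathrm{Rat}_d$ this is $f^*\nu/d$, so (A) says that $T_f\mu_f=\mu_f$.

In general $a_1P-a_0Q=H\cdot(a_1p-a_0q)$, and this is the zero form exactly when $\varphi\equiv a$. Therefore
$$
T_f\nu=\begin{cases}\dfrac{[H]+\varphi^*\nu}{d}&\text{if $\varphi$ is nonconstant},\\[2ex]
\bigl(1-\nu(\{c\})\bigr)\dfrac{[H]}d&\text{if }\varphi\equiv c.\end{cases}\tag{2}
$$

**Lemma.** *If $f_k\in\mathrm{Rat}_d$, $f_k\to f\in\overline{\mathrm{Rat}}_d$ and $\mu_{f_k}\to\nu$, then $\nu\ge T_f\nu$.*

*Proof.* Let $\psi\ge0$ be continuous on $\mathbf P^1$. On $\overline{\mathrm{Rat}}_d\times\mathbf P^1$ consider the bounded nonnegative function
$$u\bigl((P:Q),a\bigr)=\tfrac1d\,\bigl\langle[a_1P-a_0Q],\psi\bigr\rangle .$$
On the open set where $a_1P-a_0Q$ is not the zero form, $u$ is continuous, because the zeros of a nonzero form depend continuously on its coefficients. Off that set, $u=0$. So $u$ is lower semicontinuous. Since $\delta_{f_k}\otimes\mu_{f_k}\to\delta_f\otimes\nu$, the portmanteau theorem and (A) give
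$$\langle T_f\nu,\psi\rangle\le\liminf_k\,\langle T_{f_k}\mu_{f_k},\psi\rangle=\lim_k\,\langle\mu_{f_k},\psi\rangle=\langle\nu,\psi\rangle.\qquad\square$$

*Proof of Theorem 1.* Pass to any subsequence along which $\mu_{f_k}$ converges, say to $\nu$. The space of probability measures is compact, so for (a) it suffices to show that $\nu=\mu_f$. Both measures have mass one, so it even suffices to show that $\nu\ge\mu_f$.

*Part (a), with $\varphi$ nonconstant.* The Lemma and (2) give $\nu\ge[H]/d+\varphi^*\nu/d$. Substituting this inequality into itself repeatedly gives
$$\nu\ge\sum_{n=0}^{N}\frac{(\varphi^n)^*[H]}{d^{\,n+1}}\qquad\text{for every }N.$$
Hence $\nu\ge\mu_f$.

*Part (a), with $\varphi\equiv c$.* Here $c$ is not a hole. Choose an open disc $D$ around $c$ whose closure contains no hole. Since $P$ and $Q$ have no common zero on $\overline D$, we have $f_k\to c$ uniformly there. Thus $f_k(D)\subset D$ for large $k$, and $\mu_{f_k}(D)=0$ by (B). Hence $\nu(D)=0$, and the Lemma and (2) give $\nu\ge[H]/d=\mu_f$.

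*Part (b).* Evaluate the inequality of the Lemma on $\{c\}$. By (2),
$$\nu(\{c\})\ge\bigl(1-\nu(\{c\})\bigr)\frac{d_c}{d},$$
which is the inequality $\nu(\{c\})\ge d_c/(d+d_c)$. $\square$

## 3. Proof of Theorem 2

Fix a metric for weak convergence. Theorem 1(a) and the density of $\mathrm{Rat}_d$, applied to each $g_k$ separately, give the following.

> **(∗)** If $g_k\notin I(d)$ and $g_k\to g$, then there are $f_k\in\mathrm{Rat}_d$ with $f_k\to g$ and $\operatorname{dist}(\mu_{f_k},\mu_{g_k})\to0$.

We show that statements 2–4 all fail outside $I(d)$ and all hold on $I(d)$.

### The case $g\notin I(d)$

*The measure is continuous at $g$.* If $g\notin\mathrm{Rat}_d$, this follows from (∗) and Theorem 1(a).

If $g\in\mathrm{Rat}_d$, this is Mañé's theorem [Ma2], which the Lemma also gives. Indeed, suppose that $f_k\to g$ and $\mu_{f_k}\to\nu$. Then $\nu\ge T_g\nu$, with equality because both sides have mass one. A small disc around an exceptional point of $g$ is mapped into itself by $f_k^2$ for large $k$, so it has no $\nu$-mass by (B). Hence $\nu=\mu_g$ by (C).

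*Each $\Phi_n$ is defined at $g$.* Let $G=(Hp,Hq):\mathbf C^2\to\mathbf C^2$ be a lift of $g$. The coefficients of $G^n$ are homogeneous polynomials in those of $G$, so it suffices to check that $G^n\not\equiv0$.

Some point $x\in\mathbf P^1$ has a forward $\varphi$-orbit that avoids the holes. If $\varphi\equiv c$, take $x=c$; otherwise all but countably many points will do. Then $G^n$ is nonzero at every nonzero vector over $x$.

Moreover, by homogeneity, $G^n$ is a form times the $n$-th iterate of $(p,q)$. So $\Phi_n(g)$ has reduction $\varphi^n$.

### The case $g\in I(d)$

After a Möbius conjugation we have $c=0$ and $g=(0:zK)$, where $K$ has degree $d-1$ and vanishes to order $d_c-1$ at $0$. Let $M(z)=(\alpha z+\beta)/(z+\gamma)$ be any Möbius map that does not fix $\infty$. Put
$$f_t=(tzK:zK),\qquad g_t=\bigl((t\alpha z+t^2\beta w)K:(z+t\gamma w)K\bigr).$$
Both families tend to $g$ as $t\to0$. The reduction of $f_t$ is the constant $t$, and that of $g_t$ is $M_t(z)=tM(z/t)$, a conjugate of $M$. So both families lie outside $I(d)$ for small $t\ne0$.

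*Each $\Phi_n$ with $n\ge2$ is undefined at $g$.* Choose $M$ of order $n$. Then $\Phi_n(g_t)$ has the identity as its reduction, while $\Phi_n(f_t)$ has constant reduction. They therefore lie, respectively, in the disjoint closed sets
$$\{wP=zQ\}\qquad\text{and}\qquad\{P,Q\text{ linearly dependent}\}$$
of $\overline{\mathrm{Rat}}_{d^n}$. So $\Phi_n$ has no continuous extension to $g$.

*The measure is discontinuous at $g$.* We have $\mu_{f_t}=[zK]/d=\mu_g$, which has mass $d_c/d$ at $0$. Now choose $M(z)=1/z$. Then $M_t(z)=t^2/z$ is an involution, so (1) sums to
$$\mu_{g_t}=\frac{d\,[K]+M_t^*[K]}{d^2-1}.$$
As $t\to0$, this converges to
$$\frac{d\,[K]+(d_c-1)\delta_\infty+(d-d_c)\delta_0}{d^2-1}.$$
This limit has mass $d_c/(d+1)$ at $0$, so it differs from $\mu_g$. By (∗), both limits are also attained along sequences in $\mathrm{Rat}_d$. Thus no other choice of $\mu_g$ would restore continuity. $\square$

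## 4. The best constant: proof of Theorem 3

*The stated values are attained.* Let $1\le s\le d$. Put $m=\min(s,d-1)$ and $K=z^{s-m}w^{d-s}$, a form of degree $d-m\ge1$. For $t\ne0$, the degenerate map
$$g_t=(t\,w^mK:z^mK)$$
has reduction $t/z^m$, and its holes lie in $\{0,\infty\}$.

By (1), $\mu_{g_t}=x\delta_0+(1-x)\delta_\infty$ for some $x$. By (1) and (2), $T_{g_t}\mu_{g_t}=\mu_{g_t}$. At the point $0$ this equation reads
$$d\cdot x=(s-m)+m(1-x).$$
So $x=s/(d+m)$, independently of $t$.

As $t\to0$, $g_t$ tends to $(0:z^sw^{d-s})\in I(d)$, which has $c=0$ and $d_c=s$. By (∗), some sequence in $\mathrm{Rat}_d$ with this limit has $\nu(\{0\})=s/(d+m)$. This is the value stated in Theorem 3.

*The lower bound.* For $d_c<d$ this is Theorem 1(b). So let $d_c=d$. We may assume that $c=0$, that $f_k=(P_k:Q_k)$ with $(P_k,Q_k)\to(0,z^d)$, and that $\mu_k:=\mu_{f_k}\to\nu$.

Fix $r>0$ and consider the open discs $X=\{|z|>r\}$ and $Y=\{|z|>r/2\}$ around $\infty$. It suffices to prove that
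$$\mu_k(X)\le\frac{d-1}{2d-1}\tag{3}$$
for infinitely many $k$. Indeed, the same bound then holds for $\nu(X)$, and letting $r\to0$ gives $\nu(\{0\})\ge d/(2d-1)$.

We have $f_k\to0$ uniformly on $Y$, so $f_k(X)\cap X=\emptyset$ for large $k$. If no point has all of its $d$ preimages under $f_k$ in $X$, then (A) gives
$$d\cdot\mu_k(X)\le(d-1)\bigl(1-\mu_k(X)\bigr),$$
which is (3).

We may therefore assume that, for all large $k$, some point $a_k$ has all its preimages in $X$. Then $a_k\to0$. Write $P_k-a_kQ_k=\varepsilon_kR_k$, with $\|R_k\|=1$ and $0<\varepsilon_k\to0$. Pass to a subsequence so that $R_k\to R$. The zeros of $R$ lie in $\overline X$, so $R$ is coprime to $z^d$. Hence
$$f_k=a_k+\varepsilon_kh_k,\qquad h_k=(R_k:Q_k)\longrightarrow h=(R:z^d)\in\mathrm{Rat}_d .$$
The only pole of $h$ is $0$, and it is a critical point because $d\ge2$.

Measure derivatives in the spherical metric, so that $\|Dh_k\|\to\|Dh\|$ uniformly. The derivative of $v\mapsto a_k+\varepsilon_kv$ has norm
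$$\frac{\varepsilon_k(1+|v|^2)}{1+|a_k+\varepsilon_kv|^2}.$$
This is $O(\varepsilon_k)$ on bounded sets and $O(1/\varepsilon_k)$ on the whole sphere. Two estimates follow:

* $\|Df_k\|=O(\varepsilon_k)$ on $Y$, since the sets $h_k(Y)$ are uniformly bounded for large $k$.
* $\|Df_k\|=o(1/\varepsilon_k)$ on $f_k(Y)$, since these sets shrink to the critical point $0$ of $h$.

By the chain rule, the spherical diameter of $f_k^2(Y)$ tends to $0$.

Let $k$ be large. If $f_k^2(Y)$ meets $X$, then $f_k^2(Y)\subset Y$, and $\mu_k(X)=0$ by (B). Otherwise the sets $X$, $f_k^{-1}(X)$ and $f_k^{-2}(X)$ are pairwise disjoint. They have equal mass by invariance, so $\mu_k(X)\le1/3\le(d-1)/(2d-1)$. In both cases (3) holds. $\square$
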